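\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{gacs}{G\'acs's Theorem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\both}{{\nwarrow\!\nearrow}}

\title{Percolation and the Exact Threshold for Memory\\ in Variants of One-dimensional Voter Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
We consider one-dimensional nearest-neighbor color processes with the genealogy of a voter model with bulk and boundary nucleation: coalescing random walks that branch and die. Every such process is ergodic when the genealogy does not percolate. We prove that this criterion is sharp. For every positive noise level below the percolation threshold there is a translation-invariant rule, with finitely many colors and uniform bulk noise, that has two invariant distributions. In this rule a copied color is relabeled by a fixed permutation. On the other hand, if the number of colors is fixed, then every rule remains ergodic some distance into the percolating phase. In particular, a two-neighbor cellular automaton that is non-ergodic under uniform noise of rate $\epsilon>0$ exists if and only if $\epsilon<1-p_c\approx0.2945$, where $p_c$ is the critical value of oriented site percolation. The proofs combine edge speeds, a new coupling, and a noise-reducing simulation which is applied to the automaton of G\'acs.
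\end{abstract}

\section{Introduction}
This paper determines how much noise is needed to make every system in a natural one-dimensional class forget its initial state. The class is built on the graphical representation of Mohylevskyy, Newman and Ravishankar \cite{MNR}, and the answer is the critical value of the associated percolation model.

In the discrete time voter model each site takes its color from its left or right neighbor. The model of \cite{MNR} has two further moves. In a bulk nucleation the site receives a uniformly random color. In a boundary nucleation it consults both neighbors, and receives a new color if they disagree. Drawing an arrow from each space-time site to the neighbors it consults gives an oriented percolation model with two parameters, $\delta$ and $\epsilon$. It was shown in \cite{MNR} that the arrows percolate for $\epsilon$ below a critical value $\epsilon_c(\delta)>0$ and that the color process is ergodic above it. That argument for ergodicity does not depend on how the new colors are chosen. When the color nucleated at a boundary is uniformly random, \cite{MNR} also proved ergodicity slightly below $\epsilon_c(\delta)$, and conjectured it for all $\epsilon>0$. Boundary nucleation that depends on the two disagreeing colors was later studied in \cite{NRS}.

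Behind that conjecture lies the positive rates problem: must a one-dimensional system be ergodic if all its transition probabilities are positive? Gray \cite{Gray82} proved this for attractive nearest-neighbor spin systems, and \cite{GM} describes the current position for other two-color systems. G\'acs \cite{Gacs} showed that the general answer is no (see also \cite{Gray01}), but his theorem requires extremely small noise. For large noise the standard general criterion for ergodicity is non-percolation \cite{Toom,MST}. To our knowledge it was not known where, between these two regimes, memory first becomes impossible.

We show that this happens exactly at $\epsilon_c(\delta)$. For every positive $\epsilon<\epsilon_c(\delta)$ some rule remembers a bit forever (Theorem 1). For $\epsilon\geq\epsilon_c(\delta)$ no rule does, and the number of colors needed tends to infinity as $\epsilon\uparrow\epsilon_c(\delta)$ (Theorem 2). The second result extends the strict inequality of \cite{MNR} from one rule to all rules. We do not treat the conjecture of \cite{MNR}, which concerns one particular rule. Theorem 1 shows that it cannot be deduced, at any point below $\epsilon_c(\delta)$, from the arrows and the positivity of the rates alone.

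Section 2 defines the models and states the results, and Section 3 proves them. The percolation estimates adapt Durrett's edge speed method \cite{Durrett}. We use G\'acs's theorem as a black box, as Marsan, Sablik and T\"orm\"a \cite{MaST} did to build an automaton with two phase transitions. The comparison with a slightly thinned percolation model follows the idea of \cite{AG,MNR}. The new ingredients are a simulation that makes any noise below the threshold as small as we wish (Lemma 4), and a coupling that improves on percolation for every rule (Lemma 5).

\section{Main Results}
Let $V=\{(x,t)\in\Z^2: x+t \text{ even}\}$. The \emph{parents} of $v=(x,t)$ are $v_l=(x-1,t-1)$ and $v_r=(x+1,t-1)$. Fix $\delta\in(0,1]$ and $\epsilon\in(0,1]$. The i.i.d.\ variables $X(v)$ record which parents $v$ points to:
\[
P(\nwarrow)=P(\nearrow)=\tfrac12(1-\delta),\qquad P(\both)=\delta(1-\epsilon),\qquad P(\odot)=\delta\epsilon .
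\]
Here $\nwarrow$ points to $v_l$, $\nearrow$ to $v_r$, $\both$ to both and $\odot$ to neither. By Theorem 1 of \cite{MNR} and its proof, there is $\epsilon_c=\epsilon_c(\delta)\in(0,\frac12]$ such that infinite paths of arrows exist for $\epsilon<\epsilon_c$ and do not exist for $\epsilon>\epsilon_c$.

A \emph{rule} consists of a finite set $C$ of colors, two commuting permutations $\lambda,\rho$ of $C$, and a map $g:C^2\to C$ with $g(a,a)=a$. The map $g$ may be random, in which case each vertex uses an independent copy. Let the $Y(v)$ be independent and uniform on $C$. Given the colors in row $0$, put
\[
Z(v)=\begin{cases}
\lambda Z(v_l) & \text{if } X(v)=\ \nwarrow,\\
\rho Z(v_r) & \text{if } X(v)=\ \nearrow,\\
g(\lambda Z(v_l),\rho Z(v_r)) & \text{if } X(v)=\both,\\
Y(v) & \text{if } X(v)=\odot.
\end{cases}
\]
The model of \cite{MNR} has $\lambda=\rho=\mathrm{id}$ and $g(a,b)$ uniform for $a\neq b$. Other permutations relabel a color as it is copied, as in the anti-voter model. We identify row $t$ with $\Z$ through $(x,t)\mapsto(x+t)/2$. The rows then form a translation-invariant Markov process $Z_t$ whose single-site transition probabilities are all at least $\delta\epsilon/|C|$. The rule is \emph{ergodic} if $Z_t$ converges to one and the same distribution from every initial row.

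\begin{theorem}
Let $0<\delta\leq1$ and $0<\epsilon<\epsilon_c(\delta)$.

(a) There is a rule, with non-random $g$, for which $Z_t$ has at least two invariant distributions.

(b) There is also a process with $\lambda=\rho=\mathrm{id}$, in which $g=g_v$ depends periodically on $v$, that does not forget its initial row. More precisely, for two initial rows, the probabilities of some local event differ by at least $1/4$ at every multiple of the time period.
\end{theorem}

No fixed number of colors can reach the threshold.

\begin{theorem}
For every $0<\delta\leq1$ and $q<\infty$ there is $\epsilon'(\delta,q)<\epsilon_c(\delta)$ such that every rule with at most $q$ colors is ergodic for all $\epsilon>\epsilon'(\delta,q)$. This remains true if $\lambda$, $\rho$ and $g$ are arbitrary maps.
\end{theorem}

Thus all rules are ergodic if and only if $\epsilon\geq\epsilon_c(\delta)$. When $\delta=1$ the arrows are those of oriented site percolation, so $\epsilon_c(1)=1-p_c$. Taking $f(a,b)=g(\lambda a,\rho b)$ we obtain the exact noise threshold for two-neighbor cellular automata.

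\begin{corollary}
Let $\epsilon>0$. Consider the processes in which $Z(v)=f(Z(v_l),Z(v_r))$ with probability $1-\epsilon$, and $Z(v)$ is uniform on $C$ otherwise. There are a finite set $C$ and a map $f:C^2\to C$ for which this process is not ergodic if and only if $\epsilon<1-p_c$.
\end{corollary}

It is known that $p_c\leq3/4$ \cite{Liggett95}, and numerically $p_c\approx0.7055$.

With infinitely many colors a single rule attains the threshold. Here we take the color space to be a countable product of finite sets, with the product topology, and $Y(v)$ to have the product of the uniform distributions.

\begin{theorem}
For every $0<\delta\leq1$ there is a rule on such a color space which is ergodic for $\epsilon\geq\epsilon_c(\delta)$ and is not ergodic for any $0<\epsilon<\epsilon_c(\delta)$.
\end{theorem}

Our examples have very many colors. We have not been able to combine the translation invariance of Theorem 1(a) with the exact copying of Theorem 1(b). Whether both are possible for all $\delta>0$ and $\epsilon<\epsilon_c(\delta)$ is left open.

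\section{Proofs}
Colors evolve as $t$ increases, while paths follow the arrows towards smaller $t$. Paths of length zero are allowed. A path from row $t'$ to row $t<t'$ uses only the arrows of the rows in $(t,t']$. Because of parity, paths have the \emph{crossing property}: if two paths run between the same two rows, and the first starts weakly to the left of the second and ends weakly to its right, then they share a vertex.

We begin with three lemmas on the arrows alone, for $0<\epsilon<1$. They follow the treatment of oriented percolation in \cite{Durrett}. We include proofs because the two arrows at a vertex are not independent here.

Let $r_n$ be the rightmost position in row $-n$ that is reached from $\{x\leq0\}$ in row $0$. Restarting from the whole half-row to the left of $r_m$ shows that $r_{m+n}-r_m$ is at most an independent copy of $r_n$. By the subadditive ergodic theorem \cite[Theorem VI.2.6]{Liggett},
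\begin{equation}\label{speed}
r_n/n\to\alpha=\alpha(\epsilon):=\lim_{n} Er_n/n\in[-\infty,1]\qquad\text{almost surely}.
\end{equation}

A \emph{band} is a set of four rows $\{t-3,\dots,t\}$ with $t\in4\Z$. Let $X'$ be obtained from $X$ by deleting arrows. Assume that the pairs $(X,X')$ in different bands are i.i.d., that within a band they are stationary and finite-range dependent, and that $X'$ has a path across a band with positive probability. Define $r'_n$ using $X'$. Since distant starting points succeed independently, $r_n$ and $r_n'$ have geometric lower tails and so are integrable.

\begin{lemma}
Suppose that for every infinite set $A$ of starting points that is bounded above, with probability at least $c$ the rightmost point reached from $A$ across a band is strictly smaller for $X'$ than for $X$. Then $Er'_{4n}\leq Er_{4n}-2cn$.
\end{lemma}

\textbf{Proof of Lemma 1:}
For a subset $A$ of a row, let $r^A$ be the rightmost point reached from $A$ by $X$-paths of some fixed length. Let $H_x$ be the half-row ending at $x$. If $B\subset A$ and $x=\max A>\max B$, then
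\[
r^A-r^B\geq(r^{\{x\}}-r^B)^+\geq(r^{\{x\}}-r^{H_{x-2}})^+=r^{H_x}-r^{H_{x-2}} .
\]
The right side has mean $2$ by translation invariance. Now replace $X$ by $X'$ one band at a time, in the order in which paths cross the bands. Each replacement shrinks the set reached at the end of that band, and lowers its maximum with probability at least $c$. The remaining bands still use $X$ and are independent of this. So each replacement lowers the mean of the final rightmost point by at least $2c$. $\Box$
\vspace{4mm}

An interval $[x_1,x_2]$ in row $t'$ is \emph{linked} to an interval $[y_1,y_2]$ in row $t<t'$ if there is a path between these rows from $\{x\leq x_1\}$ to $\{y\geq y_2\}$, and another from $\{x\geq x_2\}$ to $\{y\leq y_1\}$.

\begin{lemma}
Let $I$ in row $t'$ be linked to $J$ in row $t$. If $v\in I$ reaches row $t$, and $w\in J$ is reached from row $t'$, then there is a path from $v$ to $w$.
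\end{lemma}

\textbf{Proof of Lemma 2:}
Take a path from $v$ to row $t$, and suppose by symmetry that it ends weakly to the left of $w$. It meets the first linking path, so $v$ also has a path ending weakly to the right of $w$. Any path from row $t'$ to $w$ meets one of these two. $\Box$
\vspace{4mm}

We will also use the following \emph{counting principle}. Consider a property of vertices that is a translation-covariant function of the arrows and has positive probability. For each $m$, the probability that fewer than $m$ vertices of a finite set $B$ have the property tends to $0$ as $|B|\to\infty$, uniformly in $B$. This follows from Chebyshev's inequality, since the covariances of a factor of an i.i.d.\ field tend to $0$ with the distance.

For even integers $\ell$ and $L$ write $I_j=[jL-\ell,jL+\ell]$ and $I_j^+=[(j-1)L-\ell,(j+1)L+\ell]$.

\begin{lemma}
(i) If $\alpha>0$, then a given vertex has an infinite path with positive probability, and is reached from every later row with positive probability.

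(ii) $\alpha(\epsilon)>0$ if and only if $\epsilon<\epsilon_c$.
\end{lemma}

\textbf{Proof of Lemma 3:}
(i) Take $M$ large. By \eqref{speed} and reflection, with positive probability the right edge started from $\{x\leq M\}$ stays positive forever and the left edge started from $\{x\geq-M\}$ stays negative forever. Suppose that the set reached from $[-M,M]$ has extreme points $l\leq r$ in some row and is empty in the next. By the crossing property, every point of $[l,\infty)$ reached from $\{x\leq M\}$ belongs to that set. So in the next row the right edge is at most $l-1$. Likewise the left edge is at least $r+1$, a contradiction. This proves the first claim.

For the second, let $r_n^*$ be the rightmost position in row $n$ from which $\{x\leq0\}$ in row $0$ is reached. By reflection and translation it has the law of $r_n$, and it is subadditive in the same way. So $r_n^*/n\to\alpha$, and the same argument applies to reversed paths.

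(ii) Let $\epsilon<\epsilon_1<\epsilon_c$. The cluster of the origin lies between a right edge and a left edge of opposite speeds, so percolation forces $\alpha(\epsilon_1)\geq0$. Obtain arrows $X'$ with parameter $\epsilon_1$ by turning double arrows into $\odot$ independently. With probability $c>0$, the vertex $\max A$ is changed in this way and has an $X$-path of four steps to the right. Lemma 1 gives $\alpha(\epsilon)\geq\alpha(\epsilon_1)+c/2>0$.

Conversely let $\alpha(\epsilon)>0$. Fix an integer $\kappa>2/\alpha$ and put $T=\kappa L$. Call $(j,n)$ open if $I_j$ in row $nT$ is linked to $I_j^+$ in row $(n-1)T$, and contains a vertex that both reaches row $(n-1)T$ and is reached from row $(n+1)T$. By Lemma 2, an infinite sequence of open sites with steps $(\pm1,-1)$ yields an infinite path of arrows. The range of dependence of the open sites is bounded in terms of $\kappa$. By (i), the counting principle and \eqref{speed}, their density is as close to $1$ as we like if first $\ell$ and then $L$ are large. Each event involves finitely many arrows, so this persists when $\epsilon$ is slightly increased. A finite-range dependent field of high enough density dominates supercritical independent oriented percolation \cite{LSS}. Hence $\epsilon<\epsilon_c$. $\Box$
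\vspace{8mm}

Let $\mathcal A$ be a finite set of \emph{symbols} and let $G:\mathcal A^3\to\mathcal A$. A random array $\xi(j,n)$, $j\in\Z$, $n\geq0$, has an \emph{error} at $(j,n+1)$ if
\[
\xi(j,n+1)\neq G(\xi(j-1,n),\xi(j,n),\xi(j+1,n)).
\]
It is a \emph{$\gamma$-perturbation} of $G$ if for every $n$ and every finite $J\subset\Z$,
\begin{equation}\label{pert}
P\big(\text{error at }(j,n+1)\text{ for all }j\in J\ \big|\ \xi(\cdot,0),\dots,\xi(\cdot,n)\big)\leq\gamma^{|J|}.
\end{equation}
We need the following result of \cite{Gacs}, which says that there is a one-dimensional transition function that remembers a bit.

\begin{gacs}
There are $\mathcal A$, $G$, $\gamma>0$, a map $\beta:\mathcal A\to\{0,1\}$ and configurations $\xi^0,\xi^1\in\mathcal A^{\Z}$ such that every $\gamma$-perturbation of $G$ started from $\xi^b$ satisfies $P(\beta(\xi(j,n))=b)\geq2/3$ for all $j$ and $n$.
\end{gacs}

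The next lemma is the main step. It holds for an arbitrary automaton $G$.

\begin{lemma}
Let $0<\epsilon<\epsilon_c$, and let $G$ and $\gamma>0$ be given. There are a finite set $C$, a lattice $\Gamma=KL\Z\times U\Z\subset V$, maps $g_v:C^2\to C$ with $g_v(a,a)=a$ that depend only on $v$ modulo $\Gamma$, and a local function $F$ of a row of colors, with the following property. For every $\xi_0\in\mathcal A^\Z$ there is an initial row for which the process with $\lambda=\rho=\mathrm{id}$ can be coupled to a $\gamma$-perturbation $\xi$ of $G$ started from $\xi_0$, so that
\[
P(F_v=\xi(j,n))\geq1-\gamma\qquad\text{for all }v=(jL,nU)\in\Gamma,\ n\geq0.
\]
Here $F_v$ is $F$ evaluated around $v$. The same construction works for all parameters in an open interval around $\epsilon$.
\end{lemma}

\textbf{Proof of Lemma 4:}
Cell $j$ of the automaton is kept in the interval $I_j$. One step of the automaton takes three rounds. In a long round a cell reads its neighbors. Two short rounds then bring the cell to agreement on a single symbol, whatever state an earlier error has left it in.

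\emph{The rule.} By Lemma 3, $\alpha>0$. Fix an integer $\kappa>2/\alpha$, put $K=\kappa+2$, and choose $0<p<\gamma$ with
\begin{equation}\label{pchoice}
(2\kappa+8)p\leq\gamma^{2\kappa+3}.
\end{equation}
We will take an integer $m$, even integers $\ell$ and $S$, and a number of \emph{junk} colors, all large and chosen in this order. Put $L=10S$, $T=\kappa L$ and $U=T+2S$. The \emph{voting rows} are
\[
t_{3n}=nU,\qquad t_{3n+1}=nU+T,\qquad t_{3n+2}=nU+T+S .
\]

Order $\mathcal B=\{\emptyset,*\}\cup\mathcal A$ totally, with $\emptyset<*<a$ for every symbol $a$. The colors are the junk colors and the \emph{records} $(i,f)$, where $i\in\Z/3\Z$ and $f:\Z/K\Z\to\mathcal B$. For a color $a$, put $[a]_i=f$ if $a=(i\bmod3,f)$, and $[a]_i\equiv\emptyset$ otherwise.

Let $v=(x,t)$ with $t_{i-1}<t\leq t_i$, and let $a\neq b$. Form the coordinatewise maximum $h=\max([a]_{i-1},[b]_{i-1})$. If $t<t_i$, put $g_v(a,b)=(i-1,h)$. If $t=t_i$, put $g_v(a,b)=(i,f)$, where $f\equiv\emptyset$ except that for $x\in I_j$,
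\[
f(j)=\begin{cases}
G(h(j-1),h(j),h(j+1))\text{ if all three are symbols, else }* & \text{if } i\equiv1,\\
\max(h(j),*) & \text{if } i\equiv2,\\
h(j),\text{ with $*$ replaced by a fixed symbol} & \text{if } i\equiv0 .
\end{cases}
\]
Call $v$ a \emph{nucleation} if $X(v)=\both$ and its parents have different colors. A nucleation in $I_j$ in a voting row \emph{casts} the value $f(j)$. A vertex $w$ of row $t_i$ is \emph{clean} if it is a nucleation or $[Z(w)]_i\equiv\emptyset$. The interval $I_j$ \emph{holds} the symbol $a$ in row $t_i$ if all its vertices are clean, at least $m$ of them cast $a$, and none casts another symbol. We let $F$ be the maximum of $[Z(w)]_0(0)$ over $w\in I_0$. For $v\in\Gamma$, $F_v$ then returns the symbol held around $v$, if there is one.

In row $0$, give each vertex of $I_j$ the color of a nucleation that casts $\xi_0(j)$, and regard it as such. Give all other vertices a junk color.

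\emph{Three facts.}

(F1) Let $v$ be a nucleation in row $t_i$, and suppose that $Y$ is junk at every vertex of the rows $(t_{i-1},t_i]$ that $v$ reaches. Then the function $h$ at $v$ is the maximum of $[Z(w)]_{i-1}$ over the vertices $w$ of row $t_{i-1}$ that $v$ reaches, the empty maximum being $\emptyset$. Indeed, at each intermediate vertex, $[Z]_{i-1}$ is the maximum of its values at the parents pointed to. This is true whether or not the parents agree.

(F2) A vertex $w$ of row $t_i$ is clean if it has a path to a $\odot$ vertex with junk color in a row later than $t_{i-2}$. Each vertex of that path other than the last is a nucleation or repeats the color of the next one. So if $w$ is not a nucleation, its color is junk or a record with first entry $i-1$ or $i-2$.

(F3) Call $v=(x,t)$ \emph{sure} if $X=\both$ at $v$ and $v_l$, and $X=\odot$ at $v_r$ and $(x-2,t-2)$. If these two $\odot$ vertices have distinct junk colors, then $v$ is a nucleation. This is because $Z(v_l)$ is a record or equals $Y(x-2,t-2)$. By Lemma 3(i), a vertex is sure and has an infinite path with positive probability.

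\emph{One round.} Fix $i\geq1$ and $j$, and let $R=t_i-t_{i-1}$. The \emph{inputs} are $I_{j-1},I_j,I_{j+1}$ if $R=T$, and $I_j$ alone if $R=S$. Suppose that row $t_{i-1}$ is clean within distance $R+\ell$ of $jL$, and that each input holds a symbol there. We claim that, given everything up to that row, the following has probability greater than $1-p$:
\begin{equation}\label{round}
\begin{gathered}
\text{row $t_i$ is clean within distance $S+\ell$ of $jL$,}\\
\text{and $I_j$ holds the correct symbol in row $t_i$.}
\end{gathered}
\end{equation}
The correct symbol is $G$ of the three input symbols if $R=T$, and the input symbol if $R=S$. Consider these events.
\begin{enumerate}
\item In each input, some vertex that cast a symbol is reached from row $t_i$.
\item In row $t_i$, the interval $I_j$ contains $m$ sure vertices that reach row $t_{i-1}$.
\item $I_j$ in row $t_i$ is linked to the smallest interval containing the inputs in row $t_{i-1}$.
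\item Every vertex of row $t_i$ within distance $S+\ell$ of $jL$ has a path of length less than $S$ to a $\odot$ vertex.
\item The $Y$'s in the rows $(t_{i-1},t_i]$ within distance $3R$ of $jL$ are distinct junk colors.
\end{enumerate}
By Lemma 3(i) and the counting principle, event 1 is likely for large $m$, and then event 2 is likely for large $\ell$, both uniformly in $R$. Event 3 is then likely for large $S$, by \eqref{speed} and $\kappa\alpha>2$. Following the leftmost arrow at each step shows that event 4 fails with probability at most $(S+\ell+1)(1-\delta\epsilon)^S$. Finally event 5 is likely if there are enough junk colors.

Suppose that all five occur. By cleanness and the choice of $K$, for each input $I_k$ the only vertices $w$ within reach that have $[Z(w)]_{i-1}(k)\neq\emptyset$ lie in $I_k$. By Lemma 2 and (F1), a nucleation in $I_j$ that reaches row $t_{i-1}$ has $h(k)$ equal to the symbol held by $I_k$. It therefore casts the correct symbol. Every other nucleation in $I_j$ has $h\equiv\emptyset$ and casts no symbol. Together with (F2) and (F3) this proves \eqref{round}.

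\emph{Recovery from an arbitrary state.} For $n\geq1$ define the disjoint boxes
\[
D_{j,n}=\{(x,t)\in V:\ t_{3n-2}<t\leq t_{3n},\ |x-jL|\leq2S+t_{3n}-t\}.
\]
A path that enters $D_{j,n}$ stays in it until it ends or arrives in row $t_{3n-2}$. Call the box \emph{good} if
\begin{itemize}
\item its $Y$'s are distinct junk colors;
\item each of its vertices in the rows $t\geq t_{3n-1}$ has a path of length less than $S$ to a $\odot$ vertex;
\item $I_j$ in row $t_{3n}$ is linked to $I_j$ in row $t_{3n-1}$, and contains $m$ sure vertices that reach that row;
\item $I_j$ in row $t_{3n-1}$ contains a sure vertex that is reached from row $t_{3n}$.
\end{itemize}
This event depends only on the restriction $\omega_{j,n}$ of $(X,Y)$ to the box. By the same estimates we may assume that its probability exceeds $1-p$.

If the box is good, then $I_j$ holds some symbol in row $t_{3n}$, \emph{whatever the colors in row $t_{3n-2}$}. To see this, note that row $t_{3n-1}$ is clean inside the box by (F2), and that each of its nucleations in $I_j$ casts at least $*$. By Lemma 2, those vertices of $I_j$ in row $t_{3n}$ that reach row $t_{3n-1}$ all reach the same subset of $I_j$. This subset contains a nucleation. Hence the nucleations among these vertices, of which there are at least $m$, have a common value $h(j)\geq*$ and cast a common symbol. The other nucleations of $I_j$ cast $\emptyset$, and $I_j$ is clean by (F2).

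\emph{Definition of $\xi$.} Let $\tilde\omega_{j,n}=\omega_{j,n}$ if the box is good. Otherwise let $\tilde\omega_{j,n}$ be an independent sample from the law of $\omega_{j,n}$ conditioned to be good. It has the same law in both cases, so it is \emph{independent of the event that the box is good}. Let $\xi(j,n)$ be the symbol that $I_j$ would hold in row $t_{3n}$ if the actual colors of row $t_{3n-2}$ were evolved using $\tilde\omega_{j,n}$. Put $\xi(\cdot,0)=\xi_0$. When the box is good, $\xi(j,n)$ is the symbol actually held. This gives the required bound for $F_v$.

It remains to prove \eqref{pert}. Let $\mathcal G_0$ be trivial. For $n\geq1$ let $\mathcal G_n$ be generated by $X$ and $Y$ in the rows up to $t_{3n-2}$ and by all $\tilde\omega_{k,n'}$ with $n'\leq n$. It determines $\xi$ up to time $n$. Given $\mathcal G_n$, the $\omega_{k,n}$, $k\in\Z$, are independent, and each is good with probability greater than $1-p$. All other variables in rows later than $t_{3n-2}$ keep their original law and are independent of these.

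Fix $j$ and $n\geq1$, and work conditionally on $\mathcal G_n$. The boxes $D_{k,n}$ with $|k-j|\leq\kappa+1$ are all good except with probability $(2\kappa+3)p$. From a vertex of row $t_{3n}$ within distance $T+\ell$ of $jL$, follow the leftmost arrows. Except with probability $(1-\delta\epsilon)^S$, this path stops at a $\odot$ vertex outside the boxes or enters one of these boxes in fewer than $S$ steps. For $S$ large and enough junk colors, except with total probability less than $p$, this is true for all such starting vertices and the $\odot$ vertices found outside the boxes have junk colors. On these events, (F2) shows that row $t_{3n}$ is clean within distance $T+\ell$ of $jL$. Moreover $I_k$ holds $\xi(k,n)$ for $|k-j|\leq1$. For $n=0$ both statements hold by construction.

Now apply \eqref{round} three times, and use that $D_{j,n+1}$ is good except with probability $p$. We obtain
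\[
P(\text{error at }(j,n+1)\mid\mathcal G_n)\leq(2\kappa+8)p .
\]
Given $\mathcal G_n$, the value $\xi(j,n+1)$ is determined by $\tilde\omega_{j,n+1}$ and the variables within horizontal distance $T+6S$ of $jL$. Boxes have width at most $8S$. So the errors at cells spaced at least $2\kappa+3$ apart are conditionally independent. Every finite $J$ contains at least $|J|/(2\kappa+3)$ such cells, and \eqref{pert} follows from \eqref{pchoice}.

Once the constants are fixed, we have used, up to translation, finitely many strict inequalities for probabilities of events that involve finitely many vertices. They persist in an open interval around $\epsilon$. $\Box$
\vspace{8mm}

\textbf{Proof of Theorem 1:}
Apply Lemma 4 to G\'acs's automaton, with $\gamma\leq1/24$. Let $E_v$ be the event that $F_v$ is a symbol with $\beta(F_v)=1$. For $v\in\Gamma$ in a row $t\geq0$, its probability is at least $2/3-\gamma$ if the initial row encodes $\xi^1$, and at most $1/3+\gamma$ if it encodes $\xi^0$. This proves (b).

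For (a) we run all translates of the periodic process at once. Let $H=V/\Gamma$, a finite group. Take $C^H$ as the set of colors, and for $a,b\in C^H$ and $u\in H$ put
\[
(\lambda a)(u)=a(u_l),\qquad(\rho a)(u)=a(u_r),\qquad g(a,b)(u)=g_u(a(u),b(u)).
\]
This is a rule, since $\lambda$ and $\rho$ are commuting permutations and $g(a,a)=a$. Let $\hat Z$ be its color process. For $k\in H$ define the $k$th \emph{track} by $Z^k(v)=\hat Z(v)(v+k)$. At a single arrow $Z^k$ is copied exactly. At a double arrow it is updated by $g_{v+k}$, and at $\odot$ it is uniform on $C$. So the law of each track depends only on its own initial row, and $Z^0$ is the process of part (b).

For $b=0,1$, start track $0$ from the row encoding $\xi^b$, and start all other tracks from one fixed row. Let $\hat E_v$ be the event $E_v$ for the track $k=-v$. It reads the color $\hat Z(v+(y,0))$ at the coordinate $(y,0)$, for $|y|\leq\ell$. Hence the $\hat E_v$ are the translates of a single local event. For $v\notin\Gamma$ the probability of $\hat E_v$ is the same for both values of $b$. For $v\in\Gamma$ it is larger by at least $1/4$ when $b=1$.

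Average the law of $\hat Z_t$ over $1\leq t\leq N$ and over $N$ consecutive spatial shifts. Along a subsequence the averages converge for both values of $b$. The limits are invariant, since the transition kernel is continuous and commutes with shifts. The probabilities they give to the local event differ by at least $1/(4|H|)$. $\Box$
\vspace{8mm}

For Theorem 2 we thin the arrows. Call a vertex $v=(x,t)$ with $t\in4\Z$ \emph{sheltered} if $X(v)=\both$ and $X=\odot$ at $(x-2,t)$, $(x+2,t)$ and $(x-2,t-2)$. Give each vertex an independent coin that shows heads with probability $1/q$. Call $v$ \emph{cut} if it is sheltered, $X(v_l)=\both$, $X(v_r)=\odot$, and its coin shows heads. Let $X'$ be obtained by deleting the arrows of all cut vertices. A vertex is \emph{wet} if it has an $X'$-path to row $0$.

The reason a cut vertex can be ignored is that noise can imitate a signal. A vertex with one reliable parent and one noisy parent cannot always tell which is which.

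\begin{lemma}
Let $|C|=q$, and let $\lambda,\rho,g$ be arbitrary maps, with $g$ possibly random. Any two versions of the color process can be coupled with each other and with $X'$ so that, in the rows $t\in4\Z$, they differ only at wet vertices.
\end{lemma}

\textbf{Proof of Lemma 5:}
All of row $0$ is wet. Suppose that the coupling has been built up to row $t-4$. Sample $X$ and $Y$ in rows $t-3$, $t-2$ and $t$, and the maps $g$ in the whole band, and use them for both versions. This determines the sheltered vertices of row $t$. Use common $X$ and $Y$ also at the vertices of row $t-1$ that are not parents of a sheltered vertex. At these vertices, and in rows $t-3$ and $t-2$, a disagreement implies wetness.

Distinct sheltered vertices have disjoint pairs of parents, and the other children of those parents are $\odot$ vertices. We treat the pairs independently, conditionally on all that has been sampled. Fix a sheltered $v=(x,t)$. Let $\Delta$ be the total variation distance between the laws of $(Z(v_l),Z(v_r))$ in the two versions. It suffices to show that
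\begin{equation}\label{tv}
\Delta\leq P(v\text{ is wet}).
\end{equation}
For then we can couple the two color pairs optimally, and couple them with $X(v_l)$, $X(v_r)$ and the coin of $v$, so that the pairs differ only if $v$ is wet.

Let $W$ be the event that $v_l$ or $v_r$ is wet. If both versions use the same $X$ and $Y$, the pairs agree off $W$. Thus $\Delta\leq P(W)$. Let $z=(x,t-2)$ be the common parent of $v_l$ and $v_r$. If $z$ is not wet, then $v$ cannot be cut on $W$, because $(x-2,t-2)$ is a $\odot$ vertex. In this case $P(v\text{ is wet})=P(W)$, and \eqref{tv} holds.

If $z$ is wet, then $v$ can be cut only on $W$. So $P(v\text{ is wet})=P(W)-s$, where $s=\delta^2\epsilon(1-\epsilon)/q$. Let $a$ be the color that a double arrow would give to $v_l$ in the first version. Let $b$ be the color that a double arrow would give to $v_r$ in the second. Consider the events
\begin{align*}
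W_1&=\{X(v_l)=\both,\ X(v_r)=\odot,\ Y(v_r)=b\},\\
W_2&=\{X(v_l)=\odot,\ Y(v_l)=a,\ X(v_r)=\both\}.
\end{align*}
They are disjoint subsets of $W$, each of probability $s$. Let the second version use the same outcome as the first, except that $W_1$ and $W_2$ are interchanged. This does not alter its law. The pairs still agree off $W$, and on $W_1$ both now equal $(a,b)$. Hence $\Delta\leq P(W)-s$, which is \eqref{tv}. $\Box$
\vspace{8mm}

\textbf{Proof of Theorem 2:}
It is enough to treat rules with exactly $q$ colors. First take $\epsilon=\epsilon_c$, and apply Lemma 1 to the thinned arrows $X'$. Let $v=(x,t)$ be the rightmost point of $A$. With a probability $c>0$ that does not depend on $A$, the vertex $v$ is cut and both $(x,t-2)$ and $(x+1,t-3)$ have double arrows. Then $v$ reaches position $x+2$ of row $t-4$ under $X$. Under $X'$ only points of $A$ at positions at most $x-4$ can cross the band, and they arrive at positions at most $x$. So $Er'_{4n}\leq Er_{4n}-2cn$. By Lemma 3(ii) we have $\alpha(\epsilon_c)\leq0$. Therefore, for some large $N\in4\Z$,
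\begin{equation}\label{neg}
Er'_N+Er_N<0 .
\end{equation}

Both means are continuous in $\epsilon$. Indeed, each event $\{r_N\geq y\}$ or $\{r_N'\geq y\}$ involves finitely many vertices, and the tails are geometric, locally uniformly in $\epsilon$. So \eqref{neg} holds on an interval $(\epsilon',\epsilon_c]$, where $\epsilon'<\epsilon_c$ depends only on $\delta$ and $q$.

Let $\epsilon$ lie in this interval. In row $-nN$, the $X'$-cluster of the origin lies to the left of a sum of $n$ independent copies of $r_N'$. By reflection, it lies to the right of minus a sum of $n$ independent copies of $r_N$. By \eqref{neg} and the law of large numbers, the cluster is almost surely finite. For $\epsilon>\epsilon_c$ this is true even of the $X$-cluster.

Thus for every $\epsilon>\epsilon'$ the probability that a given vertex of row $4n$ is wet tends to $0$. By Lemma 5, the dependence on the initial row of the law of any finite set of colors vanishes as $t\to\infty$, uniformly in the initial row. An invariant distribution exists by compactness, so the rule is ergodic. $\Box$
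\vspace{8mm}

\textbf{Proof of Theorem 3:}
By the last sentence of Lemma 4, the rule of Theorem 1(a) is non-ergodic on an open interval of values of $\epsilon$. Countably many such intervals cover $(0,\epsilon_c)$. Take the product of the corresponding color sets, and let $\lambda$, $\rho$ and $g$ act coordinatewise. For $0<\epsilon<\epsilon_c$, some coordinate is not ergodic. For $\epsilon\geq\epsilon_c$, every finite collection of coordinates forms a rule with finitely many colors, and is ergodic by Theorem 2. $\Box$

\end{document}
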